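\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage{setspace}
\usepackage{natbib}
\bibpunct{(}{)}{;}{a}{,}{,}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{How Many Price Paths Does a Vickrey Auction Need?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When goods are substitutes, one ascending path of linear prices cannot always determine the Vickrey outcome (Gul and Stacchetti, 2000), while $n$ paths are enough for $n$ bidders (Ausubel, 2006). We close this gap: exactly $n$ paths are needed. This holds for goods in unit supply, and it holds for two goods with many units. Personalizing the prices saves exactly one path. With anonymous bundle prices, at least $\lfloor n/2\rfloor$ paths are still needed. With $r$ linear paths, payments cannot even be approximated beyond a factor of order $n/r$. The bounds on the number of paths apply to every efficient, ex-post incentive compatible and individually rational auction that pays no subsidies.
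\end{abstract}

\onehalfspacing

\section{Introduction}

The English auction uses a single price clock to find both the efficient allocation and the Vickrey payment. One clock also suffices for identical units with decreasing marginal values \citep{ausubel2004}, and one path of item prices suffices when each bidder wants a single good \citep{dgs1986}. In these auctions a bidder only has to say what she wants at the posted prices, and she has no reason to misreport it.

Heterogeneous goods with multi-unit demand are harder to sell. If the goods are substitutes, an ascending path of item prices still leads to an efficient allocation \citep{kc1982,gs2000}. However, \citet{gs2000} showed that no such path always reveals the Vickrey payments. \citet{ausubel2006} overcame this obstacle by running one auction for each of the $n$ economies in which one bidder is absent. The auction for the full economy can be appended to one of them, so $n$ paths are enough.

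The extra paths are costly, because on most of them a bidder's answers affect only a rival's payment \citep{ll2025}. One would like to know how many can be dropped. Each of the $n$ economies differs from the full economy by one bidder, so a few well-chosen paths might be expected to serve all of them. To the best of our knowledge, all that has been known is that the answer lies between $2$ and $n$.

We show that the answer is $n$ for every $n\ge3$ (Theorem~\ref{thm:unit}). The lower bound gives the auctioneer a great deal of freedom. She can start each path anywhere, let it rise, fall or jump, and observe every bidder's entire demand set along the way. She can even choose the paths with knowledge of the valuations, as long as the answers certify the outcome. The bound also does not require many different goods. Whereas one path suffices for one good, two goods already require $n$ paths (Theorem~\ref{thm:two}).

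We then ask whether richer prices help. If each bidder has her own linear prices, exactly $n-1$ paths per bidder are needed. Moreover, an auction with only $r$ such paths fails to distinguish profiles at which a bidder's Vickrey payments differ by a factor of order $n/r$ (Theorem~\ref{thm:personal}). If prices are nonlinear but common to all bidders, at least $\lfloor n/2\rfloor$ paths are needed (Theorem~\ref{thm:bundle}). This is the one case in which we determine the number only up to a factor of two. Table~\ref{tab:summary} collects the results. Personalization and nonlinearity together reduce the number of paths to one, while either feature alone leaves it linear in $n$.

\begin{table}[t]
\centering
\begin{tabular}{lcc}
\toprule
 & Anonymous prices & Personalized prices\\
\midrule
Linear prices & exactly $n$ & exactly $n-1$\\
Bundle prices & between $\lfloor n/2\rfloor$ and $n$ & $1$ (known)\\
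\bottomrule
\end{tabular}
\caption{Number of monotone price paths needed for the Vickrey outcome with $n\ge3$ bidders who have substitutes valuations.}
\label{tab:summary}
\end{table}

Our work builds on several impossibility results. The single-path theorem of \citet{gs2000} has been extended to personalized linear prices and, for primal-dual auctions, to anonymous bundle prices \citep{mishra2004,bn2005}. \citet{bn2005,bn2010} study systematically what ascending prices can elicit, and they also consider auctions with several paths. Their main lower bounds concern the efficient allocation under general valuations, a problem that one path solves under substitutes. From these papers we take the method of hiding values that can be seen only at incomparable prices. The difficulty in our setting is to hide $n$ such values while keeping every valuation within the narrow class of substitutes. We do so by lowering the value of a single bundle, a device related to the speckled valuations of \citet{hajek2008}. \citet{lp2008} bound the communication needed to verify the Vickrey outcome. Communication bounds do not limit the number of paths, since one path can contain arbitrarily many queries.

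Other authors keep a single path by changing the format. \citet{am2002}, \citet{dsv2007} and \citet{mp2007} use personalized bundle prices. \citet{ll2025} use personalized prices that are lower envelopes of affine functions. \citet{baranov2018} keeps prices linear and anonymous but also asks bidders for marginal values. We show that an auction of this last kind must ask on the order of $n^2$ such questions (Proposition~\ref{prop:questions}).

Section~\ref{sec:example} works through a four-bidder example, and Section~\ref{sec:model} sets up the model. Sections~\ref{sec:linear} and~\ref{sec:richer} treat anonymous linear prices and richer prices, respectively. Section~\ref{sec:design} draws out consequences for auction design, and Section~\ref{sec:conclusion} concludes. Proofs are collected in Appendix~\ref{app:proofs}.

\section{Illustrative Example: Two Incumbents and Two Entrants}\label{sec:example}

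There are two goods, A and B, with two units each. Incumbent 1 values each unit of A at \$4 and has no use for B. Incumbent 2 values each unit of B at \$4 and has no use for A. Each of the two entrants wants a single unit. Entrant 1 would pay \$1 for A and \$3 for B, while entrant 2 would pay \$3 for A and \$1 for B.

It is efficient for the incumbents to win everything, and an ascending auction finds this allocation at prices $(3,3)$. Now consider the payments. Without incumbent 1, each entrant would get a unit of A. Incumbent 1 therefore owes $\$3+\$1=\$4$, and so does incumbent 2.

To charge incumbent 1 correctly, the auctioneer must learn that entrant 1 values A at \$1 and not at \$0. This requires prices at which entrant 1 demands A. At such prices A costs at most \$1. In addition, B costs at least \$2, since otherwise she would prefer B. To charge incumbent 2 correctly, the auctioneer needs prices at which A costs at least \$2 and B costs at most \$1. No monotone path contains prices of both kinds, so two paths are needed.

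With more incumbents and entrants, the same reasoning shows that about $n/2$ paths are needed (Section~\ref{sec:bundle}). It cannot give more, because the entrants pay nothing and the incumbents hide nothing. To reach $n$, every bidder's payment must depend on a value hidden by another bidder, and any two of these values must be visible only at incomparable prices.

\section{Dynamic Vickrey auctions}\label{sec:model}

There is a set $N=\{1,\dots,n\}$ of $n\ge3$ bidders. There are $K$ indivisible goods with supply vector $s$, and the set of bundles is $X=\{x\in\mathbb Z^K:0\le x\le s\}$. We write $|x|=\sum_kx_k$, let $e_k$ be the $k$th unit vector, and put $e_0=0$. Bidder $j$ has quasilinear utility and a nondecreasing valuation $v_j\colon X\to\mathbb Z_+$ with $v_j(0)=0$.

For $I\subseteq N$, let $W(I)$ be the largest total value of an allocation to the bidders in $I$. We call $N\setminus\{i\}$ the \emph{marginal economy} of bidder $i$. A \emph{Vickrey outcome} consists of an efficient allocation $(x^1,\dots,x^n)$ and the payments
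\[
t_i=W(N\setminus\{i\})-\sum_{j\ne i}v_j(x^j).
\]

\paragraph{Substitutes.} A valuation $v$ is a \emph{substitutes valuation} if, for all $x,y\in X$ and every good $k$ with $x_k>y_k$, there is an index $\ell$, with either $\ell=0$ or $x_\ell<y_\ell$, such that
\begin{equation}\label{eq:exchange}
v(x)+v(y)\le v(x-e_k+e_\ell)+v(y+e_k-e_\ell).
\end{equation}
This property is also called M$^\natural$-concavity. For goods in unit supply, it is equivalent to the gross substitutes condition of \citet{kc1982}, as shown by \citet{fy2003}. All valuations in this paper are substitutes valuations.

Any market can be \emph{itemized} by treating each unit as a separate good in unit supply. A set of items is then worth as much as the bundle that counts its units. Itemizing preserves the substitutes property \citep{ms2009,murota2016}, and it allows the auctioneer to price units of the same good differently.

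\paragraph{Prices and paths.} A \emph{price system} is a function $P\colon X\to\mathbb R_+$ with $P(0)=0$. It is \emph{linear} if $P(x)=p\cdot x$ for some $p\in\mathbb R_+^K$. Bidder $j$'s demand set is $D_j(P)=\arg\max_x\,[v_j(x)-P(x)]$. A \emph{path} is a set of price systems that is totally ordered by the pointwise order. For linear prices, this is the coordinatewise order on price vectors. The definition covers ascending and descending auctions, with or without jumps.

\paragraph{Auctions.} At each profile $v=(v_1,\dots,v_n)$, an \emph{auction} quotes a set $Q_j(v)$ of price systems to each bidder $j$ and selects an allocation and payments. Our only requirement is that the outcome depend on the answers alone. That is, if a profile $v'$ gives every bidder $j$ the same demand set as $v$ at every $P\in Q_j(v)$, then the outcomes at $v$ and $v'$ coincide. Every procedure that adapts its prices to earlier answers has this property.

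A \emph{Vickrey auction} selects a Vickrey outcome at every profile. An auction uses \emph{$r$ anonymous paths} if, at every profile, $\bigcup_jQ_j(v)$ is covered by $r$ paths. It uses \emph{$r$ personalized paths} if, at every profile, each $Q_j(v)$ is covered by $r$ paths.

\section{Anonymous linear prices}\label{sec:linear}

We begin with the upper bound. It is due to \citet{ausubel2006}, and we include a proof only to confirm the exact count.\footnote{Ausubel's auction is often described as having $n+1$ paths, with the auction for the full economy counted separately.}

\begin{proposition}\label{prop:upper}
There is a Vickrey auction with linear prices that uses $n$ anonymous ascending paths and quotes each bidder prices on only $n-1$ of them.
\end{proposition}

\subsection{What a Vickrey auction must observe}

Fix a profile $v$ and two bidders $i\ne j$. Let $\mathbf 1_Z$ be the indicator function of a set $Z$ of bundles. We say that $Z$ is \emph{critical} for bidder $j$ in the marginal economy of $i$ if
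\begin{enumerate}[label=(\roman*)]
\item every efficient allocation for $N\setminus\{i\}$ gives $j$ a bundle in $Z$;
\item no efficient allocation for $N$ gives $j$ a bundle in $Z$; and
\item $v_j-\mathbf 1_Z$ is a substitutes valuation.
\end{enumerate}

\begin{lemma}\label{lem:critical}
If $Z$ is critical for bidder $j$, then at the profile $v$ every Vickrey auction quotes $j$ a price system at which she demands a bundle in $Z$.
\end{lemma}

Lowering the value of bundles that a bidder never demands changes none of her answers, but it does change $i$'s payment. The demanding part of the definition is (iii), because the substitutes condition forces equalities among values and most small perturbations destroy it. The next lemma identifies valuations that can be lowered at any single bundle.

\begin{lemma}\label{lem:dent}
Let $v(x)=\varphi_0(|x|)+\sum_{k=1}^K\varphi_k(x_k)$ be integer-valued with $v(0)=0$. Suppose that all second differences of $\varphi_0,\dots,\varphi_K$ are at most $-2$, and that adding a unit to any bundle raises $v$ by at least $1$. Then $v$ is a substitutes valuation, and so is $v-\mathbf 1_{\{z\}}$ for every bundle $z\ne0$.
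\end{lemma}

\subsection{Goods in unit supply}

Our main result is stated in the model of \citet{gs2000}.

\begin{theorem}\label{thm:unit}
Suppose there are $2n(n-1)$ goods in unit supply. Every Vickrey auction with linear prices needs at least $n$ anonymous paths.
\end{theorem}

The proof places the bidders on a circle. By Lemmas~\ref{lem:critical} and~\ref{lem:dent}, computing $i$'s payment requires prices $p^i$ at which her successor $i+1$ demands exactly what she would win in $i$'s absence. For every ordered pair $(i,h)$, we then add two identical items that force one price to be higher at $p^i$ than at $p^h$.

For most pairs these items work as in Section~\ref{sec:example}. Bidder $h$ is an incumbent who wins both, bidder $i+1$ values one of them highly, and bidder $h+1$ values one of them less. This arrangement is unavailable when $h=i+1$, because one bidder would have to be both the incumbent and the entrant. In that case we let $h$ and $h+1$ share the items, and use their values for a second unit.

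\subsection{Two goods}

With many units of a single good, the clinching auction of \citet{ausubel2004} needs one path. Adding one more good already produces the worst case.

\begin{theorem}\label{thm:two}
Suppose there are two goods with $\sigma=3n(n^2-1)/2$ units each. Every Vickrey auction with linear prices needs at least $n$ anonymous paths, and at least $n-1$ personalized paths.
\end{theorem}

In the economy that we construct, the bidders win different mixes of the two goods. Removing a bidder lowers both prices, with the larger fall in the good that she wins more of. The equilibrium prices of the marginal economies therefore lie along a downward-sloping line. The auction must come close to each of these points, and a monotone path can approach only one of them.

\begin{example}[Three bidders]
For $n=3$ there are $36$ units of each good, and the bidders win $(6,18)$, $(12,12)$ and $(18,6)$. The prices $(220,220)$ clear the full economy. The marginal economies clear at $(190,178)$, $(184,184)$ and $(178,190)$. A Vickrey auction must quote prices within $2$ of each of these three vectors in both coordinates, so it needs three paths.
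\end{example}

\section{Richer prices}\label{sec:richer}

\subsection{Personalized linear prices}

Proposition~\ref{prop:upper} and Theorem~\ref{thm:two} show that exactly $n-1$ personalized linear paths are needed. The next theorem gives the same bound for goods in unit supply. It also shows that the failure grows as paths are removed.

\begin{theorem}\label{thm:personal}
Let $1\le r\le n-2$ and $q=1+\lfloor(n-2)/r\rfloor$, and suppose there are $q(n-1)$ goods in unit supply. Consider any auction that uses $r$ personalized paths of linear prices. There are two profiles at which the auction selects the same outcome, although some bidder's Vickrey payment is $3$ at one and $q+2$ at the other.
\end{theorem}

For $r=n-2$, the theorem rules out a Vickrey auction with just $2(n-1)$ goods. For $r=1$, it says that a single path can leave a payment undetermined by a factor of $(n+1)/3$.

The construction has $n-1$ incumbents and one entrant who can use $q$ units and prefers variety. Each incumbent's payment depends on what the entrant would pay for repeated units of that incumbent's good. The entrant reveals this only when fewer than $q$ goods are cheap. Since a rising path never makes a good cheap again, one path can examine fewer than $q$ goods.

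\begin{remark}\label{rem:goods}
With $m\ge4$ goods in unit supply, the number of linear paths needed lies between $\min\{n-1,\lfloor m/2\rfloor\}$ and $\min\{n,m+1\}$, whether or not prices are personalized. For the lower bound, use the economy of Theorem~\ref{thm:personal} with $q=2$ and $\min\{n,\lfloor m/2\rfloor+1\}$ bidders, and pad it with worthless goods and bidders who value nothing. For the upper bound, solve the full economy first and then run one path for each of the at most $m$ winners.
\end{remark}

\subsection{Anonymous bundle prices}\label{sec:bundle}

Bundle prices give the auctioneer exponentially many instruments. Nevertheless, she needs many paths as long as all bidders face the same prices.

\begin{theorem}\label{thm:bundle}
Let $n\ge4$ and suppose there are $\lfloor n/2\rfloor^2$ goods in unit supply. Every Vickrey auction needs at least $\lfloor n/2\rfloor$ anonymous paths, even if it can quote arbitrary price systems. This remains true if every bidder is known to have an additive or a unit-demand valuation.
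\end{theorem}

The reason is visible in Section~\ref{sec:example}. Before entrant 1 will demand A, \emph{every} bundle containing B must cost at least \$2, so nonlinear pricing leaves no cheap way to offer B to entrant 2. The last clause of the theorem is notable because one path suffices when all bidders are additive, and also when all have unit demand.

\section{Consequences for auction design}\label{sec:design}

\subsection{Other incentive schemes}

A designer might be willing to depart from Vickrey payments, provided that the auction remains efficient and bidders have no reason to lie. The following standard argument, which goes back to \citet{holmstrom1979}, shows that this does not help.

\begin{proposition}\label{prop:incentives}
Consider an auction that is defined for all real-valued substitutes valuations. Suppose that sincere bidding is an ex-post equilibrium, and that it always leads to an efficient allocation, nonnegative utilities and nonnegative payments. Then the auction is a Vickrey auction, and all our lower bounds on the number of paths apply to it.
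\end{proposition}

\subsection{Supplementary questions}

The auctioneer could replace paths with direct questions. A \emph{value question} names a bidder $j$ and a bundle $x$, and reveals $v_j(x)$. We extend the definition of an auction by letting the outcome depend on these answers as well.

\begin{proposition}\label{prop:questions}
In the market of Theorem~\ref{thm:two}, a Vickrey auction that uses $r<n$ anonymous paths of linear prices asks at least $(n-1)(n-r)$ value questions at some profile.
\end{proposition}

Each missing path thus costs at least $n-1$ questions. A marginal value query in the sense of \citet{baranov2018} can be answered with two value questions. Hence a single-path auction needs at least $(n-1)^2/2$ such queries, even with two goods.

\subsection{Price reversals and randomization}

Our bounds also constrain auctions in which prices move both up and down. Each monotone stretch of such an auction is a path, so a single trajectory of anonymous linear prices needs at least $n$ stretches.

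Randomization helps little. Consider a lottery over auctions with linear prices that selects a Vickrey outcome with probability at least $1-\varepsilon$ at every profile. Take the profile in the proof of Theorem~\ref{thm:unit} and one of its $n$ critical sets. Whenever no bundle in that set is demanded, the outcome is wrong either at this profile or at the lowered one. That event therefore has probability at most $2\varepsilon$, and the expected number of anonymous paths is at least $(1-2\varepsilon)n$.

\section{Conclusion}\label{sec:conclusion}

With substitutes, finding an efficient allocation takes one path of anonymous linear prices, and finding the Vickrey payments takes $n$. None of Ausubel's parallel auctions can be dropped in general, even when only two goods are for sale. A designer who wants both Vickrey incentives and few paths must personalize nonlinear prices or elicit information by other means.

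Two questions remain. For anonymous bundle prices, we have not determined where between $\lfloor n/2\rfloor$ and $n$ the exact number lies. Our bounds also concern the worst case, and it would be useful to know how many paths are needed when valuations are drawn from a natural distribution.

\appendix

\section{Omitted Proofs}\label{app:proofs}

\subsection{Proofs of Section~\ref{sec:linear}}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
For $p\in\mathbb R_+^K$ and $I\subseteq N$, put
\[
V_j(p)=\max_x\,[v_j(x)-p\cdot x],\qquad L_I(p)=p\cdot s+\sum_{j\in I}V_j(p).
\]
We use three known facts about integer substitutes valuations \citep{ausubel2006,murota2016,msy2016}.
\begin{enumerate}[label=(\alph*)]
\item Each $V_j$ is submodular.
\item The minimum of $L_I$ is $W(I)$, its minimizers are the competitive equilibrium prices of the economy $I$, and there is a least minimizer $p^I$, which is integral.
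\item Started at any integer vector $p\le p^I$, the ascending auction reaches $p^I$ in finitely many steps and uses only the demand sets of the bidders in $I$ along the way.
\end{enumerate}

Write $p^*=p^N$ and $p^{-i}=p^{N\setminus\{i\}}$. We first check that $p^{-i}\le p^*$. Let $I=N\setminus\{i\}$. Since $L_I$ is submodular and $V_i$ is nonincreasing,
\[
L_N(p^*)\le L_N(p^*\vee p^{-i})\le L_N(p^*)+L_I(p^{-i})-L_I(p^*\wedge p^{-i}).
\]
Thus $p^*\wedge p^{-i}$ minimizes $L_I$, which gives $p^{-i}\le p^*$.

On path $i$, run the ascending auction for $N\setminus\{i\}$ from $0$ to $p^{-i}$, quoting prices only to the bidders in $N\setminus\{i\}$. Extend paths $1$ and $2$ to $p^{-1}\vee p^{-2}\le p^*$. Every bidder is on at least one of these two paths, so both can then follow the ascending auction for $N$ to $p^*$. Join consecutive price vectors by line segments and observe demands along them.

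The demand sets at $p^*$ yield an efficient allocation $(x^1,\dots,x^n)$. By the envelope theorem, bidder $j$'s demands determine $V_j(p)-V_j(0)$ at every point $p$ on her paths. Hence the auctioneer can compute
\[
t_i=p^{-i}\cdot s+\sum_{j\ne i}\bigl[V_j(p^{-i})-V_j(p^*)-p^*\cdot x^j\bigr],
\]
which is the Vickrey payment by (b).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:critical}]
Suppose that $j$ demands no bundle in $Z$ at any $P\in Q_j(v)$. Let $v'$ be the profile in which $v_j$ is replaced by $v_j-\mathbf 1_Z$. It is admissible by (iii). Only bundles that are never demanded lose value, so all observed demand sets are unchanged. The auction therefore selects the same outcome at $v$ and $v'$.

The selected allocation is efficient at $v$, so by (ii) it gives $j$ a bundle outside $Z$. Thus $\sum_{h\ne i}v_h(x^h)$ is the same at both profiles. By (i), however, $W(N\setminus\{i\})$ is strictly smaller at $v'$. Bidder $i$'s payment cannot be her Vickrey payment at both profiles.
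\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dent}]
Both functions are nondecreasing and vanish at $0$, so it remains to verify \eqref{eq:exchange}. Give each bundle an extra coordinate $x_0=-|x|$. Then $v$ is a sum of $K+1$ functions of one coordinate each, all with second differences at most $-2$.

Fix $x,y\in X$ and a good $k$ with $x_k>y_k$. Let $d=x-y$, including coordinate $0$, so that the entries of $d$ sum to zero. For each $\ell\in\{0,\dots,K\}$ with $d_\ell<0$, consider the bundles $x^\ell=x-e_k+e_\ell$ and $y^\ell=y+e_k-e_\ell$, both of which lie in $X$. The bound on second differences gives
\begin{equation}\label{eq:gain}
v(x^\ell)+v(y^\ell)-v(x)-v(y)\ge2(d_k-1)+2(-d_\ell-1)\ge0 .
\end{equation}
At least one such $\ell$ exists, so $v$ satisfies \eqref{eq:exchange}.

Subtracting $\mathbf 1_{\{z\}}$ cannot raise the left-hand side of \eqref{eq:exchange}. It lowers the right-hand side by at most $2$, and only if $z\in\{x^\ell,y^\ell\}$. There are three cases.

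\textbf{Case 1.} Either $d_k\ge2$ or some $d_\ell\le-2$. For a suitable $\ell$, the gain in \eqref{eq:gain} is at least $2$, so \eqref{eq:exchange} survives.

\textbf{Case 2.} We have $d_k=1$, and $d$ has a single negative entry $d_\ell=-1$. Then all other entries are zero, so $x^\ell=y$ and $y^\ell=x$. The two sides of \eqref{eq:exchange} are equal for any function.

\textbf{Case 3.} We have $d_k=1$, and $d$ has two negative entries, at $\ell$ and $\ell'$. Clearly $x^\ell\ne x^{\ell'}$ and $y^\ell\ne y^{\ell'}$. Moreover, coordinate $k$ equals $y_k$ in $x^\ell$ and $x^{\ell'}$, and equals $y_k+1$ in $y^\ell$ and $y^{\ell'}$. The pairs $\{x^\ell,y^\ell\}$ and $\{x^{\ell'},y^{\ell'}\}$ are therefore disjoint. One of them avoids $z$, and \eqref{eq:exchange} holds for that pair.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unit}]
We construct a market with $K=n(n-1)$ goods of two units each and then itemize it. Bidder indices are taken modulo $n$.

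\textbf{Valuations.} There is one good for each ordered pair $(i,h)$ of distinct bidders. For this good, assign the scores $2n,2n-1,\dots,1$ to the first and second units of the $n$ bidders, with each bidder's first unit scoring higher than her second. The four highest scores are assigned as follows, and the rest are arbitrary.
\begin{center}
\begin{tabular}{lll}
\toprule
Rank & If $h\ne i+1$ & If $h=i+1$\\
\midrule
1 & first unit of $h$ & first unit of $h$\\
2 & second unit of $h$ & first unit of $h+1$\\
3 & first unit of $i+1$ & second unit of $h$\\
4 & first unit of $h+1$ & second unit of $h+1$\\
\bottomrule
\end{tabular}
\end{center}
When $h\ne i+1$, the bidders $h$, $i+1$ and $h+1$ are distinct. Let $g_j(x)$ be the sum of bidder $j$'s scores for the units in $x$, and set
\[
v_j(x)=\Lambda g_j(x)-|x|^2,\qquad \Lambda=5K^2 .
\]
Since $|x|\le2K$, a unit with score $a$ always has marginal value strictly between $\Lambda a-4K$ and $\Lambda a$. In particular, a unit with a higher score always has a higher marginal value. The hypotheses of Lemma~\ref{lem:dent} also hold.

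\textbf{Critical sets.} In any allocation, $\sum_j|x^j|^2\le4K^2<\Lambda$. An efficient allocation must therefore maximize the total score. Hence, in the full economy and in each marginal economy, the unique efficient allocation awards each good to the two highest scores among the bidders present.

Let $z^h$ be the bundle of bidder $h+1$ in the marginal economy of $h$. For any $i\ne h$, the table shows that $h+1$ receives her rank-4 unit of good $(i,h)$ in that economy, but not in the full economy. Thus $z^h$ is nonzero and differs from her efficient bundle.

Now itemize the market, and let $Z^h$ consist of the sets of items whose counts are $z^h$. By Lemma~\ref{lem:dent}, the set $Z^h$ is critical for bidder $h+1$. By Lemma~\ref{lem:critical}, the auction quotes a vector $p^h$ of item prices at which $h+1$ demands some $S^h\in Z^h$.

\textbf{Incomparability.} Fix $i\ne h$ and consider good $(i,h)$.
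\begin{itemize}
\item Suppose $h\ne i+1$. Without bidder $i$, both units go to $h$, so $S^i$ contains none. Without bidder $h$, the units go to $i+1$ and $h+1$, so $S^h$ contains one.
\item Suppose $h=i+1$. Since $n\ge3$, we have $h+1\ne i$. Without bidder $i$, the units go to $h$ and $h+1$, so $S^i$ contains one. Without bidder $h$, both go to $h+1$, so $S^h$ contains two.
\end{itemize}
In both cases, some item $\omega$ of this good lies in $S^h\setminus S^i$. Adding $\omega$ to $S^i$ would give bidder $i+1$ her rank-3 unit. Removing $\omega$ from $S^h$ would cost bidder $h+1$ her rank-4 unit. Since $S^i$ and $S^h$ are demanded,
\[
p^i_\omega\ge v_{i+1}(S^i\cup\{\omega\})-v_{i+1}(S^i)>v_{h+1}(S^h)-v_{h+1}(S^h\setminus\{\omega\})\ge p^h_\omega .
\]
Thus $p^i\not\le p^h$ for every ordered pair $(i,h)$, and no path contains two of the vectors $p^1,\dots,p^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
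Define
\[
w^j=3(j,\,n+1-j),\qquad y^j=(n-1)w^j,\qquad F(u)=u_1^2+u_2^2+(u_1+u_2)^2 .
\]
Then $\sum_jy^j=(\sigma,\sigma)=s$. With $M=6\sigma+4$, set
\[
v_j(x)=M|x|-F(x-y^j)+F(y^j).
\]
Writing $u=x-y^j$, the value of an additional unit of good $1$ is $M-(4u_1+2u_2+2)\ge2$, and symmetrically for good $2$. The hypotheses of Lemma~\ref{lem:dent} therefore hold, and every efficient allocation uses all units.

Efficiency thus amounts to minimizing $\sum_jF(x^j-y^j)$ over the bidders present. In the full economy, the unique solution is $x^j=y^j$. In the marginal economy of $i$, the $n-1$ vectors $x^j-y^j$ sum to $(n-1)w^i$. Since $F$ is strictly convex, the unique solution is $x^j=z^{ji}$, where $z^{ji}=y^j+w^i$. By Lemma~\ref{lem:dent}, the set $\{z^{ji}\}$ is critical for $j$ whenever $j\ne i$.

We have $0<z^{ji}_k<\sigma$ for both goods. At $z^{ji}$, adding a unit of good $k$ gains $\pi^i_k-2$ and removing one loses $\pi^i_k+2$, where
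\[
\pi^i=\bigl(M-6(n+1)-6i,\;M-12(n+1)+6i\bigr).
\]
Hence bidder $j$ can demand $z^{ji}$ only at prices in the box
\[
B_i=\{p:|p_k-\pi^i_k|\le2\text{ for }k=1,2\}.
\]
If $i<h$, $p\in B_i$ and $p'\in B_h$, then $p_1>p'_1$ and $p_2<p'_2$. A path therefore meets at most one box. By Lemma~\ref{lem:critical}, each bidder $j$ is quoted prices in each of the $n-1$ boxes $B_i$ with $i\ne j$. Together, the bidders are quoted prices in all $n$ boxes.
\end{proof}

\subsection{Proofs of Section~\ref{sec:richer}}

\begin{proof}[Proof of Theorem~\ref{thm:personal}]
Start with $n-1$ goods of $q\ge2$ units each. Bidder $i<n$ values each unit of good $i$ at $4$ and has no use for the other goods. Given $c\in\{0,1\}^{n-1}$, let $\varphi_i(0)=0$ and $\varphi_i(a)=3+(a-1)c_i$ for $a\ge1$, and set
\[
v_n(x)=\max\Bigl\{\sum_i\varphi_i(y_i):0\le y\le x,\ |y|\le q\Bigr\}.
\]
A separable concave function on $\{y\in X:|y|\le q\}$ is M$^\natural$-concave. This class is closed under sup-convolution, here with the zero function on $X$, and under restriction to a box \citep{murota2016}. Hence $v_n$ is a substitutes valuation. Now itemize the market.

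Bidder $n$'s marginal values are at most $3$, so each bidder $i<n$ wins all of good $i$. In her absence, those units go to bidder $n$. Her Vickrey payment is therefore $3+(q-1)c_i$.

Let $v$ be the profile with $c=(1,\dots,1)$, and let $v^i$ be the profile in which only $c_i$ is changed to $0$. Say that a price vector $p$ \emph{tests} good $i$ if, under $v$, bidder $n$ demands a set $S$ with $v^i_n(S)<v_n(S)$. If no quoted price tests good $i$, then $v$ and $v^i$ produce the same answers and hence the same outcome. It suffices to show that some good is never tested.

Call a good \emph{cheap} at $p$ if one of its items costs at most $1$. Suppose that $p$ tests good $i$ through the set $S$. Choose $T\subseteq S$ with $|T|\le q$ and $v_n(T)=v_n(S)$. Prices are nonnegative, so $T$ is also demanded. The set $T$ contains at least two items of good $i$, since otherwise $v_n^i(S)\ge v_n^i(T)=v_n(S)$.

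Dropping one of these items lowers the value of $T$ by $1$, so good $i$ is cheap. Exchanging it for an item of a good absent from $T$ raises the value by $2$, so every such item costs at least $2$. All cheap goods therefore appear in $T$, and there are at most $q-1$ of them.

Now take one of bidder $n$'s paths. For each good tested on it, choose one price vector that tests it, and let $p^0$ be the lowest of these finitely many vectors. Each tested good is cheap at its own vector and hence at $p^0$. Since $p^0$ itself tests some good, the path tests at most $q-1$ goods. The $r$ paths together test at most $r(q-1)\le n-2$ of the $n-1$ goods.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bundle}]
Let $\mu=\lfloor n/2\rfloor$. Take $\mu$ goods with $\mu$ units each and itemize the market. There are $\mu$ incumbents and $\mu$ entrants. If $n$ is odd, the remaining bidder values nothing. Incumbent $i$ is additive, with value $4$ for each item of good $i$ and $0$ for all others. Entrant $i$ has unit demand, with value $1$ for an item of good $i$ and $3$ for any other item.

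Let $Z^i$ consist of the nonempty sets that contain only items of good $i$. In the full economy, the entrants receive nothing. Without incumbent $i$, the other incumbents keep their goods and each entrant receives exactly one item of good $i$. Subtracting $\mathbf 1_{Z^i}$ from entrant $i$'s valuation gives the unit-demand valuation in which good $i$ is worth $0$. Hence $Z^i$ is critical for entrant $i$.

By Lemma~\ref{lem:critical}, whose proof uses only this change of valuation, the auction quotes a price system $P^i$ at which entrant $i$ demands some $S^i\in Z^i$. Comparing $S^i$ with the empty set gives $P^i(S^i)\le1$. For $h\ne i$, comparing $S^i$ with $S^h$ gives $3-P^i(S^h)\le1-P^i(S^i)\le1$. Thus
\[
P^i(S^h)\ge2>1\ge P^h(S^h)\qquad\text{for all }h\ne i,
\]
and no path contains two of the price systems $P^1,\dots,P^\mu$.
\end{proof}

\subsection{Proofs of Section~\ref{sec:design}}

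\begin{proof}[Proof of Proposition~\ref{prop:incentives}]
Fix a profile and a bidder $i$. For $\lambda\in[0,1]$, the function $\lambda v_i$ is a substitutes valuation. When $i$ has this valuation, let $x^i(\lambda)$ be her bundle, $U(\lambda)$ her utility and $G(\lambda)$ the maximal total value.

Bidder $i$ can bid as if her valuation were $\lambda'v_i$ for any $\lambda'\in[0,1]$. In equilibrium, $U$ is therefore convex and Lipschitz, with subgradient $v_i(x^i(\lambda))$ at $\lambda$. By efficiency, the same is true of $G$. Hence $U-G$ is constant. Nonnegative utility and a nonnegative payment force $U(0)=0$, while $G(0)=W(N\setminus\{i\})$. It follows that $U(1)=W(N)-W(N\setminus\{i\})$, so $i$ makes her Vickrey payment.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:questions}]
Use the profile in the proof of Theorem~\ref{thm:two}. The $r$ paths miss at least $n-r$ of the boxes. If $B_i$ is missed and $j\ne i$, then bidder $j$ never demands $z^{ji}$. Unless the auction asks for $v_j(z^{ji})$, lowering this value by $1$ changes no answer, and the proof of Lemma~\ref{lem:critical} gives a contradiction. These $(n-1)(n-r)$ questions are all distinct.
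\end{proof}

\singlespacing
\end{document}
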